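\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage[noabbrev,capitalize]{cleveref}

\newcommand{\AP}{\mathit{AP}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\Traces}{\mathit{Traces}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\intern}{\mathit{int}}
\newcommand{\call}{\mathit{call}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\Succ}{\mathit{succ}}
\newcommand{\code}{\mathit{code}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\good}{\mathit{good}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\dia}[1]{\langle\mathsf{#1}\rangle}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}

\begin{document}
\title{Deciding Well-Aligned Hyperproperties Along One Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutsfeld, M\"uller-Olm and Ohrem showed that fair pushdown systems can be model checked against the asynchronous hyperlogic mumbling $H_\mu$ with unique mumbling and well-aligned next operators. We give a short proof of their theorem, for the same logic and with the same complexity bounds. The outermost trace drives the stack, and every other trace is recorded only for as long as it stays aligned with that one. Misalignment can then be handled for one trace at a time, and the quantifiers are eliminated by intersection, projection and complementation of visibly pushdown automata.
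\end{abstract}

\maketitle

\section{Introduction}

Many requirements on a program, notably information flow policies, constrain how its executions relate to one another. Such requirements are called \emph{hyperproperties} \cite{CS10}, and logics like HyperLTL \cite{CFK14} express them by quantifying over traces. For finite state systems, the quantifiers can be removed one by one with automata constructions \cite{FRS15}. Recursive programs are harder, since each quantified trace brings its own call stack. Indeed, HyperLTL model checking is undecidable for pushdown systems \cite{PT18}.

Gutsfeld, M\"uller-Olm and Ohrem \cite{GMO24} obtained decidability for an expressive asynchronous logic, mumbling $H_\mu$, whose next operator moves each trace to its next position of interest. They impose two conditions. The criterion for these positions is fixed for each trace variable (\emph{unique mumbling}), and the next operator is defined only where the skipped parts of all traces have the same numbers of unmatched returns and calls (\emph{well-alignedness}). Model checking then takes $(k+1)$-fold exponential time for $k$ quantifier alternations, and one exponential less for a fixed formula.

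The traces themselves need not be well-aligned. Quantifiers range over all fair traces, and a formula can detect the step at which alignment is lost. This is the main difficulty. The proof in \cite{GMO24} encodes a whole trace assignment by a word that has a dummy suffix from the first misaligned step on. An additional trace may cause an earlier misalignment, so each quantifier has to re-encode the assignment. This is done by an automaton with three modes and nine transition rules, which is verified by comparing the lengths of well-aligned prefixes. Further arguments prepare the system for this automaton and evaluate fixpoints on the dummy suffix.

In this paper, we prove the same theorem without any re-encoding. Several traces are aligned with each other exactly as long as each of them is aligned with the first. We therefore keep the encoding of the first trace intact and write every other trace on a track of its own, cut off where it leaves the stack behaviour of the first. We call such a track a \emph{view}. A view does not depend on the remaining traces, so quantifying over a trace amounts to quantifying over one track.

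Our upper bounds use published results on single words and single pushdown systems only, all stated in \cref{sec:prelim}. No lemma of \cite{GMO24} is assumed. The lower bounds are inherited from HyperLTL and LTL, as they are there. In summary:
\begin{itemize}
\item We encode single traces, including all trace formulae, with the help of summary edges (\cref{sec:codes}).
\item We show that views are recognised by a visibly pushdown automaton of polynomial size. This is the only automaton construction that deals with misalignment (\cref{sec:views}).
\item We read the quantifier-free part of a formula as an ordinary fixpoint formula on views and obtain the theorem from closure properties (\cref{sec:mc}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

This section fixes our notation and states the results on automata that we use.

\textbf{Words.}
Every letter has one of the \emph{types} $\intern$, $\call$ and $\ret$. These three symbols are also letters, each of the type it names. Sets of propositions or formulae are called \emph{labels} and have type $\intern$. A tuple of letters has the type of its first component, and we identify a tuple of infinite words with a word of tuples. Calls and returns are matched like opening and closing brackets. A finite word is \emph{well-matched} if all its calls and returns are matched. An infinite word is \emph{proper} if all its returns are matched. Languages consist of proper words, and complements are taken among proper words. A \emph{renaming} is a letter-to-letter map that preserves types.

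\textbf{Pushdown Systems.}
A \emph{fair pushdown system} $(\PD,F)$ has finitely many locations, some of them initial, a set $F$ of target locations, and a labelling $L$ of the locations by subsets of a finite set $\AP$. Each transition changes the location and either leaves the stack alone ($\intern$), pushes a given symbol ($\call$) or pops a given symbol ($\ret$). A fair path is an infinite computation that starts in an initial location with the empty stack and visits $F$ infinitely often. If it has locations $s_0,s_1,\dots$ and transition types $m_0,m_1,\dots$, then its \emph{trace} is the word $L(s_0)\,m_0\,L(s_1)\,m_1\cdots$. \emph{Position $j$} of a trace refers to the label $L(s_j)$. The set of traces of fair paths is $\Traces(\PD,F)$.

\textbf{Visibly Pushdown Automata.}
A \emph{visibly pushdown automaton} (VPA) $\mathcal A$ is a nondeterministic B\"uchi automaton with an initially empty stack. It pushes one symbol on each call, pops one given symbol on each return, and has no other access to the stack.\footnote{The usual definition also has return transitions on the empty stack. Deleting them restricts the language to proper words.} Its size $|\mathcal A|$ is its number of states plus its number of stack symbols. Configurations are pairs $(q,\sigma)$ of a state and a stack, written with the top on the left. A configuration is \emph{live} if some run from it visits final states infinitely often. Note that a run remains a run if further symbols are put underneath its stacks. Using two states per location, we get a VPA of size $\mathcal O(|\PD|)$ for $\Traces(\PD,F)$.

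\begin{proposition}[\cite{AM04,LMS04,AM09}]\label{prop:closure}
Given VPA $\mathcal A$ and $\mathcal A'$ over $\Sigma$, one can construct
\begin{enumerate}
\item a VPA of size at most $2|\mathcal A||\mathcal A'|$ for $\Lang(\mathcal A)\cap\Lang(\mathcal A')$,
\item a VPA of size $|\mathcal A|$ for the image or preimage of $\Lang(\mathcal A)$ under a renaming, and
\item a VPA of size $2^{\poly(|\mathcal A|+\log|\Sigma|)}$ for the complement of $\Lang(\mathcal A)$,
\end{enumerate}
each in time polynomial in the stated bound and the sizes of the alphabets.
\end{proposition}

\begin{proposition}[\cite{BEM97}]\label{prop:reach}
For VPA, reachability of one given configuration from another, liveness of a given configuration, and hence emptiness are decidable in polynomial time.
\end{proposition}

\textbf{Fixpoint Formulae.}
We use the modal $\mu$-calculus over several structures. Each structure consists of a set of points, some sets $a$ of points (\emph{atoms}) and some partial functions $f$ on points. Formulae are given by
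\[
\chi ::= a \mid X \mid \chi\lor\chi \mid \lnot\chi \mid \langle f\rangle\chi \mid \mu X.\chi .
\]
Here $\langle f\rangle\chi$ holds at $x$ if $f(x)$ is defined and satisfies $\chi$, and $\mu$ denotes the least fixpoint. Each variable has one binder and occurs under an even number of negations within it. The size $|\chi|$ is the number of distinct subformulae. The truth of a closed formula at a point depends only on the part of the structure reachable from that point, up to isomorphism.

For \emph{word formulae}, the points are the positions of a word, and an atom tests whether the current letter belongs to a given set. There are four functions: $\mathsf{next}$ and $\mathsf{prev}$ lead to the adjacent positions, $\mathsf{match}$ leads from a call to its matching return, and $\mathsf{caller}$ leads from a letter of type $\intern$ to the latest call that is still open there. A word satisfies a formula if its first position does. Word formulae are a fragment of Bozzelli's logic VP-$\mu$TL.

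\begin{proposition}[\cite{Boz07}]\label{prop:formula}
Given a closed word formula $\chi$ over $\Sigma$, a VPA for the proper words satisfying $\chi$ can be constructed in time $2^{\poly(|\chi|+\log|\Sigma|)}$.\footnote{The formula is translated into a two-way alternating jump automaton with $\mathcal O(|\chi|)$ states, and alternation is removed at the cost of one exponential. Guardedness is no restriction, as $X$ is equivalent to $\dia{next}\dia{prev}X$.}
\end{proposition}

\section{The Mumbling Hyperlogic}\label{sec:logic}

We recall the logic of \cite{GMO24} with unique mumbling and well-aligned next operators. It has three layers.

\textbf{Trace Formulae.}
Trace formulae $\delta$ are fixpoint formulae over the positions of a trace $P_0m_0P_1m_1\cdots$. Their atoms are the propositions in $\AP$. They have three modalities in the style of CaRet \cite{AEM04}, for the following partial functions:
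\begin{itemize}
\item $\bigcirc^{\mathsf g}$ leads from $j$ to $j+1$.
\item $\bigcirc^{\mathsf a}$ leads from $j$ to $j+1$ if $m_j=\intern$, and to $l+1$ if $m_j$ is a call matched by $m_l$.
\item $\bigcirc^{\mathsf c}$ leads from $j$ to the greatest $l<j$ such that $m_l$ is an unmatched call of $m_0\cdots m_{j-1}$.
\end{itemize}
Each trace formula $\delta$ has a word formula $\hat\delta$ of linear size that holds at the letter $P_j$ iff $\delta$ holds at position $j$. It is obtained by spelling out these functions: $\bigcirc^{\mathsf g}\delta$, $\bigcirc^{\mathsf a}\delta$ and $\bigcirc^{\mathsf c}\delta$ become, respectively,
\[
\dia{next}\dia{next}\hat\delta,\qquad
\dia{next}\big((\intern\land\dia{next}\hat\delta)\lor\dia{match}\dia{next}\hat\delta\big),\qquad
\dia{caller}\dia{prev}\hat\delta .
\]

\textbf{Multitrace Formulae.}
Let $\pi_1,\dots,\pi_n$ be trace variables, bound to traces $\tr_1,\dots,\tr_n$. A \emph{successor assignment} $\Delta$ gives each $\pi_i$ a closed trace formula $\Delta(\pi_i)$. The \emph{step} of $\tr_i$ from position $j$ leads to the least $l>j$ at which $\Delta(\pi_i)$ holds, and to $l=j+1$ if there is none. Its \emph{profile} is the pair $(r,c)$ of the numbers of returns and of calls that are unmatched in the word $m_j\cdots m_{l-1}$. For $v\in\mathbb N_0^n$, the vector $\Succ^w_\Delta(v)$ results from taking the step from $v_i$ on $\tr_i$ for every $i$. It is defined only if these $n$ steps have the same profile.

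Multitrace formulae $\psi$ are fixpoint formulae over $\mathbb N_0^n$. Their atoms are the \emph{tests} $[\delta]_{\pi_i}$ for closed trace formulae $\delta$, which hold at $v$ if $\delta$ holds at position $v_i$ of $\tr_i$. Their only modality is $\bigcirc^\Delta_w$, for the function $\Succ^w_\Delta$. The dual operator $\bigcirc^\Delta_d$ of \cite{GMO24} is $\lnot{\bigcirc^\Delta_w}\lnot$. The traces $\tr_1,\dots,\tr_n$ satisfy $\psi$ if it holds at $(0,\dots,0)$.

\textbf{Hyperproperty Formulae.}
A hyperproperty formula has the form $\varphi=Q_1\pi_1\dots Q_n\pi_n.\psi$ with $n\ge1$, $Q_i\in\{\exists,\forall\}$ and $\psi$ closed. Its \emph{alternation depth} is the number of $i$ with $Q_i\neq Q_{i+1}$. Its size counts the subformulae of all three layers, including those in $\Delta$. \emph{Fair pushdown model checking} asks whether $(\PD,F)\models\varphi$, i.e.\ whether $\varphi$ is true when the quantifiers range over $\Traces(\PD,F)$.

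\section{Fair Pushdown Model Checking}\label{sec:pd}

We encode single traces in \cref{sec:codes}, relate each of them to the first trace in \cref{sec:views}, and eliminate the quantifiers in \cref{sec:mc}. Throughout, we fix $\mathcal T=\Traces(\PD,F)$ and a formula $\varphi$ as above with alternation depth $k$. We assume $Q_1=\exists$, since otherwise we can check the negation of $\varphi$. We also drop from $\AP$ all propositions that do not occur in $\varphi$. Let $B$ be the set of trace formulae tested in $\psi$, and let $\Sigma=2^B\cup\{\call,\ret\}$. A bound is \emph{small} if it has the form $\poly(|\PD|)\cdot2^{\poly(|\varphi|)}$.

\subsection{Codes of Traces}\label{sec:codes}

Fix $i$, and call a position of a trace \emph{observed} if it is reached from $0$ by steps for $\Delta(\pi_i)$. These steps visit all positions satisfying $\Delta(\pi_i)$ and, once none is left, all remaining positions. Hence
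\begin{equation}\label{eq:obs}
j\text{ is observed}\quad\text{iff}\quad j=0,\text{ or }\Delta(\pi_i)\text{ holds at }j,\text{ or }\Delta(\pi_i)\text{ holds at no }l\geq j.
\end{equation}
We \emph{annotate} a trace $\tr$ by replacing the label at each observed position with the set of all $\delta\in B$ that hold there, and every other label with the letter $\intern$. The result begins with a label and has infinitely many labels $A_0,A_1,\dots\in 2^B$. The word between $A_j$ and $A_{j+1}$ has a unique factorisation
\begin{equation}\label{eq:factor}
z_0\ \ret\ z_1\cdots\ret\ z_r\ \call\ z_{r+1}\cdots\call\ z_{r+c}
\end{equation}
with well-matched words $z_0,\dots,z_{r+c}$, since the displayed symbols must be its unmatched ones. Thus $(r,c)$ is the profile $(r_j,c_j)$ of the corresponding step. Deleting all these well-matched words gives the \emph{code}
\begin{equation}\label{eq:code}
\code_i(\tr)=A_0\ \ret^{r_0}\call^{c_0}\ A_1\ \ret^{r_1}\call^{c_1}\ A_2\cdots\ \in\Sigma^\omega ,
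\end{equation}
which is a proper word.

\begin{lemma}\label{lem:codes}
A VPA $\mathcal C_i$ for $\{\code_i(\tr)\mid\tr\in\mathcal T\}$ can be constructed in small time.
\end{lemma}

\begin{proof}
Over the alphabet of pairs of letters of equal type, a word formula of size $\poly(|\varphi|)$ expresses that the second component is the annotation of the trace in the first. It says that each transition symbol is paired with itself, each unobserved label with $\intern$, and each observed label with a set that contains $\delta\in B$ iff $\hat\delta$ holds. Being observed is expressible by \eqref{eq:obs}. We apply \cref{prop:formula}, intersect with the condition that the first component is in $\mathcal T$, and project to the second component. This gives a VPA $\mathcal A$ for the annotations of the traces in $\mathcal T$. Every word it accepts has infinitely many labels. A flag in the state can therefore postpone each visit to a final state until the next label, so we may assume that only transitions on labels lead to final states.

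Write $p\Rightarrow p'$ if $\mathcal A$ can get from $(p,\varepsilon)$ to $(p',\varepsilon)$ without reading a label. We compute this relation by applying \cref{prop:reach} to $\mathcal A$ without its transitions on labels. Let $\mathcal A'$ have the same states, initial states and final states as $\mathcal A$. Whenever $p\Rightarrow p'$ and $\mathcal A$ has a transition from $p'$ to $q$ on $b\in\Sigma$, give $\mathcal A'$ a transition from $p$ to $q$ on $b$ with the same stack operation. A run on a well-matched word neither reads nor changes the stack it starts with, and a run on a label-free word enters no final state. Hence $\mathcal A'$ accepts $b_0b_1\cdots$ iff $\mathcal A$ accepts some word $z_0b_0z_1b_1\cdots$ in which all $z_t$ are well-matched and label-free.

In particular, $\mathcal A'$ accepts all the required codes. Conversely, if a word accepted by $\mathcal A'$ has no factor $\call\,\ret$, then it is one of these codes by the uniqueness of \eqref{eq:factor}. We obtain $\mathcal C_i$ by intersecting $\mathcal A'$ with the regular condition that this factor does not occur.
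\end{proof}

\subsection{Views}\label{sec:views}

\begin{definition}
Let $u,w\in\Sigma^\omega$. A \emph{mismatch} is a position at which $u$ and $w$ have letters of different types. The \emph{view} $w|u$ is obtained from $w$ by replacing the letter at the first mismatch, and all later letters, with a new symbol $\#$. If there is no mismatch, then $w|u=w$.
\end{definition}

For example, if $u=A_0\,\call\,A_1\,\ret\,A_2\cdots$ and $w=A_0'\,\call\,A_1'\,\call\,A_2'\cdots$, then $w|u=A_0'\,\call\,A_1'\,\#^\omega$. Recall that the types in the word $(u,w|u)$ are those of $u$.

\begin{lemma}\label{lem:views}
Given a VPA $\mathcal C$ over $\Sigma$, one can construct in polynomial time a VPA $\mathcal V$ for
\[
\{(u,\,w|u)\mid u\in\Sigma^\omega\text{ is proper and }w\in\Lang(\mathcal C)\}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the set of states of $\mathcal C$. By guessing the type of the next letter in advance, we may assume that all transitions leaving a state $q$ read letters of one type $\tau(q)$. On letters whose two components have the same type, $\mathcal V$ simulates $\mathcal C$ on the second component, with the same acceptance condition. This takes care of the pairs without a mismatch.

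For the other pairs, $\mathcal V$ has an accepting sink that reads only letters $(a,\#)$. Transitions into the sink, including its loops, push a dummy symbol on calls and pop any symbol on returns. Suppose that the simulated run has reached $(q,\sigma)$ and that the next letter is $(a,\#)$. This run extends to an accepting run on a word whose first mismatch with $u$ is at the current position iff $\tau(q)$ differs from the type of $a$ and $(q,\sigma)$ is live. So it suffices to let $\mathcal V$ enter the sink in exactly this situation, and it remains to test liveness.

Let $Z$ be the set of states $q$ for which $(q,\varepsilon)$ is live. Write $q\to_\theta q'$ if $(q',\varepsilon)$ is reachable from $(q,\theta)$. Both are computed by \cref{prop:reach}. An accepting run from $(q,\theta\sigma)$ either never pops this $\theta$ or eventually does. Therefore
\begin{equation}\label{eq:live}
(q,\theta\sigma)\text{ is live}\quad\text{iff}\quad q\in Z,\text{ or }q\to_\theta q'\text{ for some }q'\text{ such that }(q',\sigma)\text{ is live}.
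\end{equation}
A \emph{witness} for a stack $\theta_h\cdots\theta_1$ is a sequence $t_0,\dots,t_h$ over $Q\cup\{\bot\}$ in which each $t_l$ either lies in $Z\cup\{\bot\}$ or satisfies $l>0$ and $t_l\to_{\theta_l}t_{l-1}$. By \eqref{eq:live} and induction on $h$, the configuration $(q,\theta_h\cdots\theta_1)$ is live iff its stack has a witness with $t_h=q$.

We let $\mathcal V$ guess a witness along with the stack, keeping the last entry $t$ in its state. It starts with any $t\in Z\cup\{\bot\}$ and leaves $t$ unchanged on letters of type $\intern$. When $\mathcal C$ pushes $\theta$, it pushes $(\theta,t)$ and replaces $t$ with any $t'$ such that $t'\in Z\cup\{\bot\}$ or $t'\to_\theta t$. When $\mathcal C$ pops $\theta$, it pops a pair $(\theta,t')$ and replaces $t$ with $t'$. Since $\bot$ is always available, every run of $\mathcal C$ can still be simulated. After a finite run, the stored entries form a witness for the current stack. Every such witness can occur: choose its entries at the start and at the calls that are still open, and choose $\bot$ at the other calls. The required liveness test is thus the test $t=q$.
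\end{proof}

We write $\mathcal V_i$ for the automaton that \cref{lem:views} yields for $\mathcal C_i$.

\subsection{The Model Checking Procedure}\label{sec:mc}

For traces $\tr_1,\dots,\tr_i$, let $u=\code_1(\tr_1)$ and
\[
\enc(\tr_1,\dots,\tr_i)=\big(u,\ \code_2(\tr_2)|u,\ \dots,\ \code_i(\tr_i)|u\big).
\]
This is a proper word over $\Sigma\times(\Sigma\cup\{\#\})^{i-1}$. For $i=n$, call a position \emph{good} if all its $n$ components are labels. We turn $\psi$ into a word formula $\hat\psi$ of linear size. Each test $[\delta]_{\pi_i}$ becomes the atom ``component $i$ is a label containing $\delta$'', and each subformula $\bigcirc^\Delta_w\chi$ becomes
\[
\dia{next}\,\mu X.\big((\good\land\hat\chi)\lor(\lnot\good\land\dia{next}X)\big)
\]
for a fresh variable $X$. This is the modality for the partial function that leads to the next good position.

\begin{lemma}\label{lem:body}
The traces $\tr_1,\dots,\tr_n$ satisfy $\psi$ iff $\enc(\tr_1,\dots,\tr_n)$ satisfies $\hat\psi$.
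\end{lemma}

\begin{proof}
Let $0=p_0<p_1<\cdots$ be the positions of the labels in $u$. Every good position is among them, and $p_j$ is good iff no code has a mismatch with $u$ at or before $p_j$. By \eqref{eq:code}, this holds iff all $n$ codes have the same first $j$ profiles, i.e.\ iff the vector $v^{(j)}=(\Succ^w_\Delta)^j(0,\dots,0)$ is defined. In that case, component $i$ at $p_j$ is the label $A_j$ of $\code_i(\tr_i)$. It contains $\delta\in B$ iff $[\delta]_{\pi_i}$ holds at $v^{(j)}$. So $v^{(j)}\mapsto p_j$ is an isomorphism from the finite or infinite chain of vectors reachable from $(0,\dots,0)$ to the chain of good positions, and it respects the atoms. The formulae $\psi$ and $\hat\psi$ therefore agree at the first points of these chains.
\end{proof}

The quantifiers can now be treated as in the finite state case.

\begin{lemma}\label{lem:upper}
Whether $(\PD,F)\models\varphi$ can be decided in time $k$-fold exponential in a polynomial in $N$, where $N=M^{n+1}$ for a small bound $M$.
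\end{lemma}

\begin{proof}
Let $K_n$ be the language of $\hat\psi$. For $i=n,\dots,2$, let $K_{i-1}$ consist of the proper words $(u,x_2,\dots,x_{i-1})$ such that $(u,x_2,\dots,x_{i-1},x)\in K_i$ holds for some (if $Q_i=\exists$) or for all (if $Q_i=\forall$) words $x$ with $(u,x)\in\Lang(\mathcal V_i)$. For a fixed $u$, these words $x$ are exactly the views $\code_i(\tr)|u$ with $\tr\in\mathcal T$. Starting from \cref{lem:body}, downward induction on $i$ thus gives, for all $\tr_1,\dots,\tr_i\in\mathcal T$,
\[
\enc(\tr_1,\dots,\tr_i)\in K_i\quad\text{iff}\quad \tr_1,\dots,\tr_i\text{ satisfy }Q_{i+1}\pi_{i+1}\dots Q_n\pi_n.\psi .
\]
As $Q_1=\exists$, we have $(\PD,F)\models\varphi$ iff $K_1\cap\Lang(\mathcal C_1)\neq\emptyset$.

Let $K_i'$ be $K_i$ if $Q_i=\exists$, and its complement if $Q_i=\forall$. We get a VPA for $K_n'$ by applying \cref{prop:formula} to $\hat\psi$ or $\lnot\hat\psi$. To pass from $K_i'$ to $K_{i-1}'$, we intersect with the condition that components $1$ and $i$ form a word of $\Lang(\mathcal V_i)$, project component $i$ away, and complement if $Q_{i-1}\neq Q_i$. Both projections involved keep the first component, so they are renamings and \cref{prop:closure} applies. Finally, we intersect $K_1'=K_1$ with $\Lang(\mathcal C_1)$ and test for emptiness.

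Let $M$ be a small bound on the sizes of all alphabets, on $2|\mathcal C_1|$ and all $2|\mathcal V_i|$, and on the size of the VPA for $K_n'$. Each of the $n$ intersections multiplies the size by at most $M$, and there are exactly $k$ complementations. Hence every automaton has size at most $k$-fold exponential in a polynomial in $N$. By \cref{prop:closure,prop:reach}, the same holds for the running time.
\end{proof}

For the lower bounds we use two published results, where $0\EXPSPACE$ means $\mathsf{PSPACE}$ and $0\EXPTIME$ means $\mathsf{PTIME}$.

\begin{proposition}[\cite{Rabe16,BEM97}]\label{prop:lower}
For $k\ge1$, model checking finite Kripke structures against HyperLTL formulae of alternation depth $k$ is $k\EXPSPACE$-hard, and it is $(k-1)\EXPSPACE$-hard for a fixed formula. Model checking pushdown systems against LTL is $\EXPTIME$-hard.
\end{proposition}

We arrive at the main theorem of \cite{GMO24}.

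\begin{theorem}\label{thm:main}
Consider fair pushdown model checking for mumbling $H_\mu$ with unique mumbling, well-aligned next operators and alternation depth $k$.
\begin{enumerate}
\item The problem belongs to $(k+1)\EXPTIME$, and to $k\EXPTIME$ for each fixed formula.
\item If $k\ge1$, it is $k\EXPSPACE$-hard, and $(k-1)\EXPSPACE$-hard for a fixed formula.
\item If $k=0$, it is $\EXPTIME$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $N$ in \cref{lem:upper} is exponential in the size of the input, and it is polynomial in $|\PD|$ if $\varphi$ is fixed. This gives all upper bounds.

For (2), regard a Kripke structure as a pushdown system with only internal transitions in which all locations are targets, and let $\Delta(\pi)=\mathit{true}$ for all $\pi$. Then every step has length one and profile $(0,0)$, so $\bigcirc^\Delta_w$ is the synchronous next operator. Writing until as a fixpoint embeds HyperLTL with the same quantifier prefix, and \cref{prop:lower} applies.

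For (3), take an instance of LTL pushdown model checking. Its rules may replace the top stack symbol with a word, so we split each rule into a return and a sequence of calls through fresh locations. We also add a fresh initial path that sets up the initial stack. Make all locations targets, mark the original ones with a new proposition $o$, and let $\Delta(\pi)=o$. A single trace is always well-aligned. Hence the instance is positive iff the new system satisfies $\forall\pi.{\bigcirc^\Delta_w}\psi$, where $\psi$ is the LTL formula written with $\bigcirc^\Delta_w$ and fixpoints.
\end{proof}

\section{Related Work}

The logic and \cref{thm:main} are due to Gutsfeld, M\"uller-Olm and Ohrem \cite{GMO24}, and we know of no other proof of the theorem. Several of our ingredients come from theirs. Our codes are their well-aligned encodings of single traces. They also use summary edges, and they record the values of trace formulae in the labels, following \cite{BPS21}. The witnesses in \cref{lem:views} are their backward runs of a multi-automaton \cite{BEM97}, and the lower bounds have the same sources. What we add is the decomposition of an assignment into views. It makes their automaton for quantifiers, their separate automaton for the quantifier-free part and their argument about fixpoints on the dummy suffix unnecessary. Two smaller savings come from \eqref{eq:obs}, which avoids separate phases before and after the last position of interest, and from applying Bozzelli's result \cite{Boz07} to formulae directly instead of building jump automata by hand.

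Eliminating trace quantifiers by product, projection and complement is the method used for HyperLTL in \cite{FRS15}. Two later works carry it over to VPA, and they are closest to \cref{lem:upper}. Bajwa et al.\ \cite{BZCV23} treat synchronous properties of pushdown systems and restrict the quantifiers to traces with a common stack access pattern. Kuske, Winter and Zimmermann \cite{KWZ26} check finite state systems against quantified VPA whose stack is controlled by the first quantifier block. They observe that inner projections are then renamings, which is the fact we use. Neither setting has system traces that drift out of alignment. Views bring such traces within reach of the same method.

The two automaton constructions rest on classical techniques. Cancelling adjacent inverse symbols by adding transitions, as in \cref{lem:codes}, goes back to Benois \cite{Ben69} and underlies pushdown reachability analysis \cite{BEM97}. \cref{lem:views} is a B\"uchi variant of the closure of visibly pushdown languages under prefixes \cite{AM09}.

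\section{Conclusion}

We gave a short proof that mumbling $H_\mu$ with unique mumbling and well-aligned next operators can be model checked against fair pushdown systems within the bounds of \cite{GMO24}. Once every trace is described relative to the outermost one, asynchronicity is dealt with in \cref{lem:codes}, misalignment in \cref{lem:views}, and the quantifiers by standard closure properties. For $k\ge1$, the gap between the $k\EXPSPACE$ lower bound and the $(k+1)\EXPTIME$ upper bound is the same as in the original theorem.

\end{document}
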